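\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[The weak-Hilbert property for products of elliptic curves]{A short proof of the weak-Hilbert property for products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14G05 (11G05, 11G35, 12E25)}
\keywords{Rational points, ramified covers, elliptic curves, weak-Hilbert property}

\begin{document}

\begin{abstract}
Javanpeykar proved that a product of two elliptic curves of positive rank over a finitely generated field of characteristic zero has the weak-Hilbert property. We give a short proof, valid for any number of factors, by considering a rational point which lifts to as few of the given covers as possible. The only Diophantine input is Faltings's theorem on curves. Kawamata's structure theorem and the Chevalley--Weil theorem are not needed.
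\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Hilbert's irreducibility theorem says that finitely many covers of degree at least two cannot account for all rational points of a projective space over a number field. On a non-zero abelian variety this fails, because finitely many translates of an isogeny do account for all rational points. Corvaja and Zannier \cite[\S 2.2]{CZ} therefore proposed to allow only ramified covers.

By a \emph{ramified cover} of a variety $X$ over a field $k$ we mean a finite surjective morphism $Y\to X$ which is not unramified, with $Y$ normal and integral.

\begin{definition}[Corvaja--Zannier]
A smooth projective geometrically connected variety $X$ over $k$ has the \emph{weak-Hilbert property over $k$} if
\[
X(k)\setminus \bigcup_{i=1}^r \pi_i(Y_i(k))
\]
is dense in $X$ for every finite family of ramified covers $\pi_i:Y_i\to X$, $1\leq i\leq r$.
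\end{definition}

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Over a finitely generated field $k$ of characteristic zero, every product $E_1\times\cdots\times E_n$ of elliptic curves of positive rank over $k$ has the weak-Hilbert property.
\end{theorem}

The case $n=2$ is due to Javanpeykar \cite[Theorem~1.4]{Jav}. For arbitrary $n$ he treated a single cover \cite[Theorem~1.2]{Jav}; this is the ``very-weak-Hilbert property''. Theorem \ref{thm:main} contains both statements. Besides Faltings's theorem, his proof for $n=2$ uses Kawamata's structure theorem \cite[Theorem~23]{Kaw} and the Chevalley--Weil theorem to dispose of the covers which are not of general type. It then uses a resolution of singularities to study the branch loci of the others.

Two further proofs, valid for all $n$, follow from the work of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier. First, extending \cite{Zan}, they treat all abelian varieties with a dense set of rational points by means of Kummer theory and reduction modulo primes \cite[Theorem~1.3]{CDJLZ}. Second, one can combine Faltings's theorem with the product theorem of Javanpeykar and Wittenberg \cite[Theorem~1.9]{CDJLZ}, which has since been extended in \cite{Lug, Pet}. That theorem rests on a splitting result for vertically ramified covers, and on replacing such covers by new ones using Chevalley--Weil \cite[Lemma~2.17 and Theorem~3.9]{CDJLZ}. These results are more general than Theorem \ref{thm:main}, and we neither use nor reprove them.

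Let us explain where the difficulty lies. For one ramified cover, there is a factor $E_j$ such that only finitely many rational points on a general translate of $E_j$ lift to the cover (Lemma \ref{lem:direction}). But different covers may call for different factors, and then finiteness alone is not enough: $\mathbb{N}^2$ is the union of the set $\{a\leq b\}$, whose rows are finite, and the set $\{b\leq a\}$, whose columns are finite. We get around this with one observation about an \emph{arbitrary} finite morphism to an elliptic curve of positive rank: if one rational point fails to lift, then infinitely many fail to lift (Lemma \ref{lem:one}). Consequently, a point can be moved along a suitable factor so that it stops lifting to a chosen cover and does not start lifting to any other.

The ingredients have clear precedents. Lemma \ref{lem:direction} is the geometric step of \cite[\S\S 2--3]{Jav}, where the fibration argument is in turn modelled on \cite{BFP14}; we prove it in full. The idea behind Lemma \ref{lem:one} is that curves of genus one contribute cosets, while curves of higher genus contribute finite sets. It comes from Corvaja and Zannier's work on the Fermat quartic (see \cite[Lemma~3.2]{CZ}). The closest earlier argument is Demeio's proof of the Hilbert property for certain simply connected surfaces with several elliptic fibrations \cite[\S 4]{Dem}. He sorts the covers by their ramification relative to a fibration, describes the general fibres of each kind, applies the weak Mordell--Weil theorem, and inducts on the fibrations. Our contribution is to bring this idea to bear on Theorem \ref{thm:main} and to shorten it. Since Lemma \ref{lem:one} has no hypothesis on ramification or smoothness, the covers need not be sorted, and a single minimal choice finishes the proof.

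\begin{con}
Varieties are separated and of finite type over the ground field, and fibres and preimages under covers are scheme-theoretic. Given a morphism $f:Z\to X$ over $k$, a point of $X(k)$ \emph{lifts to $Z$} if it belongs to $f(Z(k))$. An elliptic curve $E$ has \emph{positive rank} if $E(k)$ contains a point of infinite order.
\end{con}

\section{Faltings's theorem}

In this section $k$ is a finitely generated field of characteristic zero. We use the Mordell conjecture in the following form \cite{Fal83, Fal84}.

\begin{theorem}[Faltings]\label{thm:faltings}
A smooth projective geometrically connected curve of genus at least two over $k$ has only finitely many $k$-points.
\end{theorem}

A connected variety with a $k$-point is geometrically connected. Thus, by Theorem \ref{thm:faltings} and the Riemann--Hurwitz formula, a ramified cover of an elliptic curve has only finitely many $k$-points. For other finite morphisms we have the following substitute.

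\begin{lemma}\label{lem:one}
Let $E$ be an elliptic curve of positive rank over $k$, and let $f:Z\to E$ be any finite morphism. If some point $P\in E(k)$ does not lift to $Z$, then infinitely many points of $E(k)$ do not lift to $Z$.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_s$ be the normalizations of those irreducible components of $Z_{\mathrm{red}}$ which have infinitely many $k$-points, and let $f_i:C_i\to E$ be the induced finite morphisms. Normalizing a curve changes only finitely many points, so
\[
f(Z(k))=F\cup f_1(C_1(k))\cup\cdots\cup f_s(C_s(k))
\]
with $F$ finite. The genus of $C_i$ is at least one because $C_i$ dominates $E$, and at most one by Theorem \ref{thm:faltings}. Once we choose an origin in $C_i(k)$, the map $f_i$ is therefore a translate of an isogeny $\varphi_i:C_i\to E$ over $k$, say of degree $d_i$. The dual isogeny satisfies $\varphi_i\circ\widehat{\varphi}_i=[d_i]$ (see \cite[\S III.6]{Sil}). Hence $f_i(C_i(k))$ is a coset of a subgroup of $E(k)$ containing $d_iE(k)$.

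Put $m=d_1\cdots d_s$, with $m=1$ if $s=0$. Since $P$ lies in none of these cosets, the infinite set $P+mE(k)$ is disjoint from all of them. Its points outside $F$ do not lift to $Z$.
\end{proof}

\section{Products of elliptic curves}

Let $X=E_1\times\cdots\times E_n$ be a product of elliptic curves over a field $k$ of characteristic zero. We regard each $E_j$ as a subgroup of $X$, and we write $p_j:X\to S_j=\prod_{i\neq j}E_i$ for the projection. The fibre of $p_j$ through a point $P\in X(k)$ is then $P+E_j$.

\begin{lemma}\label{lem:direction}
Let $\pi:Y\to X$ be a ramified cover. There are an index $j$ and a dense open subset $U\subset X$ such that, for all $P\in U(k)$, every connected component of $\pi^{-1}(P+E_j)$ is a ramified cover of $P+E_j$.
\end{lemma}

\begin{proof}
As $Y$ is normal and $X$ is smooth, the ramification locus of $\pi$ has pure codimension one in $Y$, by the Zariski--Nagata purity theorem \cite[Th\'eor\`eme~X.3.1]{SGA1}. Let $R$ be one of its irreducible components, and let $D=\pi(R)$, a prime divisor on $X$. If $p_j(D)\neq S_j$, then $p_j^{-1}(p_j(D))\cong p_j(D)\times E_j$ is an irreducible proper closed subset of $X$ containing $D$. It then equals $D$, so that $D$ is stable under translation by $E_j$. This cannot happen for all $j$, since the $E_j$ generate $X$. Fix $j$ with $p_j(D)=S_j$, and put $g=p_j\circ\pi:Y\to S_j$.

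Let $Y\to T\to S_j$ be the Stein factorization of $g$, so that $Y\to T$ is surjective with connected fibres and $T\to S_j$ is finite \cite[Corollary~III.11.5]{Har}. The image of $R$ in the irreducible variety $T$ is closed and surjects onto $S_j$, so it is all of $T$ for dimension reasons. Therefore $R$ meets every connected component of every fibre of $g$.

The generic fibre of $g$ is a normal curve over a field of characteristic zero, hence smooth. Thus the proper morphism $g$ is smooth over a dense open subset $V\subset S_j$. Put $U=p_j^{-1}(V)$ and let $P\in U(k)$. A connected component $C$ of $\pi^{-1}(P+E_j)=g^{-1}(p_j(P))$ is a smooth curve which is finite over $P+E_j$ and meets $R$. As $\Omega_{C/(P+E_j)}=\Omega_{Y/X}|_C$, the morphism $C\to P+E_j$ is ramified at the points of $C\cap R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi_i:Y_i\to X$, $1\leq i\leq r$, be ramified covers, and let $U\subset X$ be a dense open subset. We must find a point of $U(k)$ which lifts to no $Y_i$. After shrinking $U$, the conclusion of Lemma \ref{lem:direction} holds on $U$ for each $\pi_i$, with an index $j$ depending on $i$. The set $U(k)$ is non-empty, because every $E_j(k)$ is infinite.

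Choose $P\in U(k)$ which lifts to as few of the $Y_i$ as possible, and suppose that it lifts to one of them, say $Y_1$. Let $j$ be the index attached to $\pi_1$, and put $L=P+E_j$. The components of $\pi_1^{-1}(L)$ are ramified covers of $L\cong E_j$. By Faltings's theorem, only finitely many points of $L(k)$ lift to $Y_1$.

Let $Z$ be the disjoint union of the reduced closed subscheme $X\setminus U$ and of those $Y_i$ to which $P$ does not lift. Then $Z\to X$ is finite and $P$ does not lift to $Z$. By Lemma \ref{lem:one}, applied to $Z\times_X L\to L$, infinitely many points of $L(k)$ do not lift to $Z$. Hence some $Q\in L(k)$ lifts neither to $Z$ nor to $Y_1$. This point lies in $U(k)$ and lifts to fewer of the $Y_i$ than $P$ does, a contradiction.
\end{proof}

\begin{remark}
The argument needs Faltings's theorem only through the case $n=1$ of Theorem \ref{thm:main}. More precisely, if $k$ is \emph{any} field of characteristic zero and each $E_j$ has the weak-Hilbert property over $k$, then so does $X$. (For products of general varieties over such fields, this is recorded as an open problem in \cite[\S 3]{BFP23}.)

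Indeed, only the existence of $Q$ needs a new justification. Identify $L$ with $E_j$ so that $P=0$, and normalize the one-dimensional components of $(Z\times_X L)_{\mathrm{red}}$. Among the resulting curves, those which are unramified over $E_j$ and have a $k$-point are of genus one. As in the proof of Lemma \ref{lem:one}, there is an $m\geq 1$ such that no point of $mE_j(k)$ lifts to them. Now pull back the ramified ones, together with the components of $\pi_1^{-1}(L)$, along $[m]:E_j\to E_j$. Each connected component of such a pull-back is \'etale and surjective over the original curve, so it is again a ramified cover of $E_j$. By assumption, infinitely many $x\in E_j(k)$ lift to none of these components. For all but finitely many such $x$, the point $Q=mx$ lifts neither to $Z$ nor to $Y_1$.
\end{remark}

\end{document}
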